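\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CB}{\mathcal B}
\newcommand{\CW}{\mathcal W}
\newcommand{\CT}{\mathcal T}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Rational Curves on K3 Surfaces in Every Characteristic]
{Singularities of Rational Curves on K3 Surfaces in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every characteristic, the rational curves in the primitive
class of a general K3 surface in the principal component of the moduli space
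have only nodes. The formulas of Yau--Zaslow and Bryan--Leung therefore count
actual curves in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Xi Chen proved that on a general complex K3 surface the rational curves in the
primitive class are nodal \cite{C2, C3}. Our aim is to remove the assumption on
the ground field.

Let $k$ be an algebraically closed field of characteristic $p\ge 0$ and let
$g\ge 2$. Let $\CK_g$ be the moduli stack over $k$ of pairs $(X,L)$, where $X$
is a K3 surface and $L$ is a nef primitive class with $L^2=2g-2$. We call a
pair \emph{unigonal} if $X$ has an elliptic fibration with a section $S$ and
fiber class $F$ such that $L=S+gF$. Exactly one irreducible component $\CK_g^0$
of $\CK_g$ contains unigonal pairs (see \S\ref{ss:unigonal}), and we call it
the \emph{principal component}. We have $\CK_g^0=\CK_g$ if $p=0$, and, by a
theorem of Madapusi Pera \cite{MP}, whenever $p$ is odd and $p^2\nmid g-1$.

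\begin{thm}\label{T:main}
For every characteristic $p\ge 0$ and every $g\ge 2$, a general pair
$(X,L)\in\CK_g^0$ has the following property: all members of $|L|$ are
integral, and all rational members are nodal.
\end{thm}

Over $\BC$, the interest of this statement is that it turns the formula of Yau
and Zaslow \cite{Y-Z, B, B-L} into an honest count; see \cite{Ded} for a
survey. It has the same effect over $k$, and in every geometric genus. Define
integers $N_{g,h}$ by
\[
\sum_g N_{g,h}\,q^g=\Big(\sum_{a,b\ge 1}a^2b\,q^{ab}\Big)^h
\prod_{m\ge 1}(1-q^m)^{-24}.
\]

\begin{thm}\label{T:genus}
Let $(X,L)\in\CK_g^0$ be general and let $0\le h\le g$. The curves of geometric
genus $h$ in $|L|$ form a variety of pure dimension $h$, and the general member
of each of its components is nodal. Exactly $N_{g,h}$ of these curves pass
through $h$ general points of $X$. In particular, $|L|$ contains exactly
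$N_{g,0}$ rational curves.
\end{thm}

Over $\BC$, Theorem \ref{T:main} is due to Chen, in low genus \cite{C1} and
then in general \cite{C2, C3}. Theorem \ref{T:genus} over $\BC$ combines
\cite{B-L} with \cite{C4}. For a fixed $g$, these results imply ours for all
$p$ outside an unspecified finite set. They give nothing for a specified $p$,
because nodes can degenerate under reduction. Such statements can indeed fail
in characteristic $p$: Tyomkin \cite{T} found toric surfaces on which the
general curve of a given class and genus is not nodal. For the plane, nodality
in all characteristics was proved by Christ, He and Tyomkin \cite{CHT}.

Our method also gives a statement in characteristic zero in which generality is
replaced by an explicit condition. The Picard number and the direction of the
degeneration are unrestricted.

\begin{thm}\label{T:explicit}
Let $(X,L)$ be a family of pairs over a discrete valuation ring of residue
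characteristic zero. Suppose that the geometric closed fiber is unigonal with
$24$ nodal fibers, and that the geometric generic fiber is not unigonal. Then
the geometric generic fiber has the property stated in Theorem \ref{T:main}.
\end{thm}

Let us describe the proof of Theorem \ref{T:main}. As in \cite{B-L, C3}, we
specialize to a unigonal pair. A rational curve then breaks into $S$ and
multiples of singular fibers, and its singular points move onto these fibers.
In Sec.~\ref{sec:fiber} we pass to the infinite cyclic cover of a formal
neighborhood of a fiber of type $I_n$. The elliptic fibration does not deform
with $X$, but on this cover its base coordinate $z$ does, and it acquires
infinitely many critical values $z_j$. In Sec.~\ref{sec:sheets} we show that
each lift of the rational curve is a graph over the $z$-disk, given by an
explicit product of factors $(z-z_j)^{\pm1}$. Singular points of the curve are
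intersections of different lifts.

For a nodal fiber in characteristic zero, the $z_j$ are equidistant, and a
comparison of valuations proves Theorem \ref{T:explicit}. In characteristic $p$
they gather in clusters according to the $p$-adic expansion of $j$, and this
comparison breaks down. In Sec.~\ref{sec:collision} we therefore work over the
whole deformation space of a surface with a fiber of type $I_3$ or $I_4$.
Normality of the base forces a singular point to collide with two of the $z_j$
along a divisor, and then with a third in codimension two. At such a collision,
neither a tangency nor a third branch is possible.
Theorem \ref{T:genus} is deduced in Sec.~\ref{sec:genus}.

Several ingredients are borrowed. Bryan and Leung \cite{B-L} unrolled nodal
fibers into chains and indexed the contributions by partitions; our sets $M$
play the role of their partitions, written as Maya diagrams. The cover is a
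deformation of the one that defines the Tate curve \cite{D-R}, and is a formal
analogue of the model of Ooguri and Vafa \cite{O-V}. The use of monodromy to
move a singular point onto a convenient fiber comes from \cite{C2}. The proof
of Proposition \ref{P:drop} is adapted from \cite{C4}.

Two limitations should be noted. We do not prove the conjecture that the
rational curves in $|mL|$, $m\ge2$, on a general complex K3 surface are all
nodal. For such curves the lifts need not be graphs. Also, when $p=2$ or
$p^2\mid g-1$, we do not decide whether $\CK_g$ has components other than
$\CK_g^0$.

\medskip\noindent{\bf Conventions.}
\begin{enumerate}
\item A node is a point with exactly two branches, smooth and transverse.
\item A K3 surface is ordinary if $p=0$ or if Frobenius acts bijectively on
$H^2(\CO_X)$.
\item Families of K3 surfaces may be algebraic spaces, so that $\CK_g$ is a
Deligne--Mumford stack \cite[Proposition 2.1]{M}.
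\item The letter $R$ denotes a complete discrete valuation ring with
algebraically closed residue field, uniformizer $\pi$ and fraction field $K$.
We enlarge it whenever necessary. A subscript $0$ on a family marks its closed
fiber.
\item The properties in Theorems \ref{T:main} and \ref{T:genus} are
constructible. So it is enough to prove them for the \emph{generic pair}, by
which we mean the geometric generic point of $\CK_g^0$.
\end{enumerate}

\section{Unigonal Degenerations and Limits of Curves}\label{sec:deg}

\subsection{Unigonal pairs}\label{ss:unigonal}

We use the following facts from \cite{D}. The deformation ring of a K3 surface
$X_0$ is a power series ring in $20$ variables over $k$, or over the Witt
vectors if we allow mixed characteristic. The locus over which a line bundle
extends is cut out by one equation. The linear term of this equation is the cup
product with the Chern class in $H^1(\Omega_{X_0})$.

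Let $(X_0,L_0)$ be unigonal. Since $L_0\cdot F=1$ and $F^2=0$, the classes
$c_1(L_0)$ and $c_1(F)$ are linearly independent. So $\CK_g$ is smooth of
dimension $19$ at this point, and $F$ does not extend over the whole
deformation space of the pair. The direct image of $\CO(S)$ on $\BP^1$ is
trivial. Hence
\begin{equation}\label{e:system}
|L_0|=S+|gF|,\qquad h^0(L_0)=g+1,\qquad h^1(L_0)=0.
\end{equation}

Consider the affine space of Weierstrass equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in H^0(\CO_{\BP^1}(2i)).
\]
Let $\CW$ be the open set where the discriminant $\Delta$ is nonzero and the
surface is smooth. It is nonempty, because a singularity at a given point
imposes four independent linear conditions. Thus $\CW$ is an irreducible family
of unigonal pairs, all with irreducible fibers. A family of surfaces with
rational double points has a simultaneous resolution after a finite base change
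\cite{A}. So every unigonal pair is a limit of pairs in $\CW$. Together with
smoothness, this shows that exactly one component of $\CK_g$ contains unigonal
pairs.

\begin{lem}\label{L:exist}
For $n=3$ and for $n=4$, there is an ordinary elliptic K3 surface with a
section and a fiber of type $I_n$. A general member of $\CW$ is ordinary and
has nonconstant $j$-invariant.
\end{lem}

\begin{proof}
Let $t$ be a coordinate on $\BP^1$. Take
$f=y^2+a_1xy-x^3-a_6$, with $a_1$ and $a_6$ general subject to $t^n\mid a_6$.
Then $c_4=a_1^4$ and $\Delta=-a_6(a_1^6+432a_6)$. At each point of $\BP^1$,
either $c_4\ne0$ or $\Delta$ vanishes to order at most $6$. So the equation is
minimal and defines a K3 surface. Its fiber at $t=0$ has type $I_n$.

If $p>0$, Frobenius acts on $H^2(\CO)=H^1(\CO_{\BP^1}(-2))$ through the
coefficient of $t^{p-1}$ in the Hasse invariant of the fibers. Up to sign, this
is the coefficient of $(txy)^{p-1}$ in $f^{p-1}$. As a polynomial in the linear
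coefficient of $a_1$, it is monic of degree $p-1$, so it is nonzero in general.
The last assertion follows because both properties are open.
\end{proof}

\begin{lem}\label{L:multiple}
Let $X$ be a family of K3 surfaces over $R$, where $R$ has equal characteristic
and $X_0$ is ordinary. If a positive power of a line bundle $E$ on $X_0$
extends to $X$, then so does $E$.
\end{lem}

\begin{proof}
Extensions are unique, since $H^1(\CO_{X_0})=0$. Suppose that $E$ extends
modulo $\pi^e$ but not modulo $\pi^{e+1}$. Lift the transition functions of the
extension to units on the formal completion of $X$. Their coboundary is
$1+\pi^e u$, where $u$ reduces to a cocycle with nonzero class
$[u]\in H^2(\CO_{X_0})$. Write $r=r'r''$, with $r'$ invertible in $R$ and
$r''$ a power of the characteristic (in characteristic zero, $r''=1$). The
$r$th powers of the transition functions extend $E^r$ modulo $\pi^{er''}$. The
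next obstruction is $r'[u^{r''}]$, which is nonzero because $X_0$ is ordinary.
\end{proof}

\subsection{Limits of curves}

\begin{lem}\label{L:limit}
Let $(X,L)$ be a family over $R$ with unigonal closed fiber. Let $C\in|L_K|$ be
geometrically integral of geometric genus $h$. Then the limit of $C$ is the sum
of $S$ and $g$ fibers, among which there are at most $h$ distinct smooth ones.
If $h=0$, every singular point of $C$ specializes to a point on a singular
fiber.
\end{lem}

\begin{proof}
The form of the limit is given by \eqref{e:system}. Take a semistable model of
the normalization of $C$ that maps to $X$. Every smooth fiber in the limit is
dominated by a component of positive genus, and there are at most $h$ such
components. Finally, singular points specialize to singular points of the limit
divisor, and these lie on its fibers.
\end{proof}

\begin{prop}\label{P:dim}
For the generic pair $(X,L)$, all members of $|L|$ are integral. For
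$0\le h\le g$, every component of the closed set $V_h\subset|L|$ of curves of
geometric genus at most $h$ has dimension $h$.
\end{prop}

\begin{proof}
Take an ordinary pair in $\CW$ and an injective local homomorphism from its
deformation ring to some $R$. Then $F$ does not extend over $R$. If a member of
$|L|$ were a sum of two nonzero effective divisors, one of them would
specialize to a sum of fibers. This contradicts Lemma \ref{L:multiple}.

By Lemma \ref{L:limit}, the limit of $V_h$ in $|L_0|$ has dimension at most
$h$. So $\dim V_h\le h$.

The opposite inequality is standard (see \cite[Sec.~2]{CGL}), and we recall the
reason. A member of $V_h$ is the image of a stable map of arithmetic genus $h$:
take its normalization and attach a contracted curve if necessary. If $X$ is
allowed to vary in its $20$-dimensional deformation space, the deformations of
this map have dimension at least $20+(h-1)$. They lie over the $19$-dimensional
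locus where $L$ extends. So the map has at least $h$ moduli with $X$ fixed.
When the member has geometric genus exactly $h$, the nearby maps are
normalizations of their images, and we conclude that $V_h$ has dimension at
least $h$ there.

It remains to see that the curves of geometric genus exactly $h$ are dense in
$V_h$. This point is needed only at the very end, and we postpone it to
\S\ref{ss:drop}. Until then we use only the following two facts, both proved
above:
\begin{equation}\label{e:dim}
\dim V_h\le h,\qquad
V_h\setminus V_{h-1}\text{ has pure dimension } h \text{ or is empty}.
\end{equation}
\end{proof}

In particular, the generic pair carries finitely many rational curves in $|L|$.
Let $\CB$ be the closure, in the universal surface over $\CK_g^0$, of the set
of their singular points that are not nodes. To prove Theorem \ref{T:main}, we
must show that $\CB$ is empty.

\begin{prop}\label{P:move}
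If $\CB$ is nonempty, then it meets every singular fiber of every unigonal
pair.
\end{prop}

\begin{proof}
Let $I\subset\CW\times\BP^1$ be the zero locus of $\Delta$. Evaluation of the
$a_i$ at a point of $\BP^1$ is a surjective linear map, and the singular
Weierstrass cubics form an irreducible hypersurface. Hence $I$ is irreducible.
It is also finite over $\CW$.

Let $I'\subset I$ be the closed subset of singular fibers that meet $\CB$. By
properness, $\CB$ surjects onto $\CK_g^0$. By Lemma \ref{L:limit}, its points
over $\CW$ lie on singular fibers. So $I'$ surjects onto $\CW$, and therefore
$I'=I$.

An arbitrary unigonal pair is the closed fiber of a simultaneous resolution of
a family of Weierstrass surfaces with generic member in $\CW$. Every zero of
its discriminant is a limit of zeros of the generic discriminant. The assertion
follows because $\CB$ is closed.
\end{proof}

\section{Deformation around a Fiber of Type $I_n$}\label{sec:fiber}

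\subsection{A normal form}

Let $A$ be a complete noetherian local ring with algebraically closed residue
field $\kappa$. Let $X$ be a family of K3 surfaces over $A$. Suppose that $X_0$
is elliptic and has a fiber $N$ of type $I_n$, $n\ge1$, over the point $t=0$.

The universal cover of $N$ is an infinite chain
$\widetilde N=\bigcup_{j\in\BZ}P_j$ of projective lines. It determines an
\'etale cover $U$ of the formal completion of $X$ along $N$. Let $\sigma$ be
the deck transformation with $\sigma(P_j)=P_{j+n}$. Let $\Theta_j\subset N$ be
the image of $P_j$. Let $U_j\subset U$ be the complement of all the $P_i$ with
$i\ne j,j+1$.

\begin{prop}\label{P:form}
There is a function $z$ on $U$ lifting $t$, and $\Gamma(U,\CO)=A[[z]]$. There
are elements $z_j\in\fm_A$ and morphisms $x_j\colon U\to\BP^1$ with the
following properties, where $y_j=1/x_{j+1}$.
\begin{enumerate}
\item $U_j$ is the $(\fm_A,z)$-adic completion of
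\[
\Spec A[z,x_j,y_j]/\big(x_jy_j-(z-z_j)\big).
\]
\item The series $\sigma(z):=\sigma^*z$ is congruent to $z$ modulo $\fm_A$. The
ratios $\sigma^*x_{j+n}/x_j$ and $(\sigma(z)-z_{j+n})/(z-z_j)$ are units of
$A[[z]]$. In particular, $\sigma(z_j)=z_{j+n}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $H^0(\CO_{\widetilde N})=\kappa$ and $H^1(\CO_{\widetilde N})=0$. The
ideal of $\widetilde N$ in $U\otimes\kappa$ is generated by $t$. Filtering by
its powers gives $H^0(U\otimes\kappa,\CO)=\kappa[[t]]$ and
$H^1(U\otimes\kappa,\CO)=0$. As $U$ is flat over $A$, the function $t$ lifts to
a function $z$. Then $U$ is flat over $A[[z]]$ with closed fiber
$\widetilde N$, and $\Gamma(U,\CO)=A[[z]]$.

Call a deformation of $\widetilde N$ over an Artin ring $\Lambda$
\emph{standard} if it is glued from the schemes
$\Spec\Lambda[x_j,y_j]/(x_jy_j-h_j)$, with $h_j\in\fm_\Lambda$, by the relations
$y_{j-1}x_j=1$. The tangent sheaf of $\widetilde N$ is
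$\bigoplus_j\CO_{P_j}\,x_j\partial/\partial x_j$, and its $H^1$ vanishes. So,
across a small extension, liftings of a deformation are classified by their
local liftings at the nodes, that is, by liftings of the $h_j$. The
automorphisms of a lifting are the rescalings of the $x_j$. Induction on the
length of $\Lambda$ now gives two conclusions. Every deformation is standard,
and two systems of standard coordinates differ by $x_j\mapsto\lambda_jx_j$ with
$\lambda_j\in\Lambda^\times$.

Apply this, compatibly, to the Artin quotients of $A[[z]]$. We get coordinates
with $x_jy_j=h_j\in A[[z]]$. Since $X_0$ is smooth, $h_j$ has a simple zero
modulo $\fm_A$. So $h_j$ is a unit times $z-z_j$, and we remove the units by
rescaling. On every chart, either $x_j$ or $1/x_j$ is regular. This proves (1).
The functions $\sigma^*x_{j+n}$ form a second system of standard coordinates,
with parameters $\sigma(z)-z_{j+n}$. This proves (2).
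\end{proof}

The normal form is preserved by local base change.

\begin{lem}\label{L:curve}
If $i<j$ and $z_i=z_j$, then $\CO(\Theta_{i+1}+\dots+\Theta_j)$ extends to $X$.
\end{lem}

\begin{proof}
Take the equation $x_i=0$ on $U_i$, the equation $z=z_i$ on $U_l$ for $i<l<j$,
and the equation $y_j=0$ on $U_j$. These define a relative Cartier divisor on
$U$ with closed fiber $P_{i+1}+\dots+P_j$. The sum of its translates under
$\sigma$ is locally finite and descends to the completion of $X$ along $N$.
Modulo any power of $\fm_A$, the result is a proper scheme, and hence a Cartier
divisor on the corresponding thickening of $X_0$.
\end{proof}

\subsection{The critical values as parameters}\label{ss:param}

Choose $n\in\{3,4\}$ invertible in $k$. Let $X_0$ and $N$ be given by Lemma
\ref{L:exist}, and let $A_0$ be the deformation ring over $k$ of $(X_0,S+gF)$.
Apply Proposition \ref{P:form} to the universal family, and put
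$\tau=z_n-z_0$.

\begin{prop}\label{P:param}
The following hold in $A_0$.
\begin{enumerate}
\item If $i\equiv j\pmod n$, then $\tau$ divides $z_i-z_j$.
\item If $j_1,\dots,j_r$ are pairwise incongruent modulo $n$, then the $r$
elements $\tau,\ z_{j_2}-z_{j_1},\ \dots,\ z_{j_r}-z_{j_1}$ are part of a
regular system of parameters.
\item If $i\equiv j\pmod n$ and $i\ne j$, then every prime containing $z_i-z_j$
contains $\tau$.
\end{enumerate}
In particular, the $z_j$ are pairwise distinct.
\end{prop}

\begin{proof}
Let $\theta_j\in\fm_{A_0}$ and $\theta\in\fm_{A_0}$ cut out the loci over which
$\CO(\Theta_j)$ and $\CO(F)$ extend. The classes
$L_0,\Theta_1,\dots,\Theta_n$ form a basis of the sum of a hyperbolic plane and
the root lattice $A_{n-1}$. Its discriminant is $\pm n$, so their Chern classes
are linearly independent. Therefore $\theta_1,\dots,\theta_n$ are part of a
regular system of parameters. By Lemma \ref{L:curve}, applied over
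$A_0/(z_j-z_{j-1})$, the element $z_j-z_{j-1}$ divides $\theta_j$. So the two
differ by a unit. Thus $z_1-z_0,\dots,z_n-z_{n-1}$ are part of a regular system
of parameters, and their sum is $\tau$.

Over $A_0/(\theta)$ the elliptic pencil lifts, because $H^1(X_0,\CO(F))=0$. Its
base coordinate is a $\sigma$-invariant lift of $t$. Hence
$\sigma(z)\equiv z$ modulo $\theta$, and $\theta$ divides every $z_{j+n}-z_j$.
In particular $\theta$ divides $\tau$, so $(\theta)=(\tau)$. This proves (1),
and (2) follows.

For (3), let $\fq$ be a prime containing $z_i-z_j$. By Lemma \ref{L:curve}, a
positive multiple of $F$ extends over $A_0/\fq$. Choose an injective local
homomorphism $A_0/\fq\to R$. By Lemma \ref{L:multiple}, $F$ extends over $R$.
So $\theta\in\fq$.
\end{proof}

\section{The Sheets of a Rational Curve}\label{sec:sheets}

\subsection{A product formula}

Let $(X,L)$ be a family over $R$ whose closed fiber is unigonal with a fiber
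$N$ of type $I_n$. We use the normal form of Proposition \ref{P:form} and
assume that the $z_j\in R$ are pairwise distinct. Let $C\in|L_K|$ be a
geometrically integral rational curve.

Let $f\colon Y\to X$ be a regular semistable model of the normalization of $C$.
The closed fiber $Y_0$ is a tree of projective lines. By Lemma \ref{L:limit},
one component $\widetilde S$ maps isomorphically onto $S$, and all the others
map into fibers. Hence $Y_0\cap f^{-1}(N)$ consists of one point of
$\widetilde S$ and the tree attached there, if any. Let $\widehat Y$ be the
completion of $Y$ along this simply connected set. Then $f$ lifts to
$\widehat Y\to U$. Let $\varphi_0$ be the lift that sends this point of
$\widetilde S$ to $P_0$. The lifts $\varphi_\alpha=\sigma^\alpha\circ\varphi_0$,
for $\alpha\in\BZ$, will be called the \emph{sheets} of $C$.

Contracting all components other than $\widetilde S$ gives a morphism
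$Y\to\BP^1_R$. So $\widehat Y$ is the completion of a projective modification
of a formal disk over $R$, and the modification is an isomorphism away from the
closed point. The function $\varphi_\alpha^*z$ restricts to a local coordinate
on $\widetilde S$. So it is a coordinate on this disk, and $\varphi_\alpha^*$
identifies $R[[z]]$ with $\Gamma(\widehat Y,\CO)$. By Grothendieck's existence
theorem, the morphism $x_j\circ\varphi_\alpha$ is then given by an element
$\xi_{\alpha,j}$ of the fraction field of $R[[z]]$.

\begin{prop}\label{P:product}
There are units $e_\alpha\in R[[z]]^\times$ and a set $M\subset\BZ$, containing
all $i\ll0$ and no $i\gg0$, such that
\begin{equation}\label{e:product}
\xi_{\alpha,j}=e_\alpha\prod_{i\in M_\alpha,\ i\ge j}(z-z_i)
\prod_{i\notin M_\alpha,\ i<j}(z-z_i)^{-1},
\qquad M_\alpha=M+\alpha n.
\end{equation}
\end{prop}

\begin{proof}
First take $\alpha=0$ and write $\xi_j=\xi_{0,j}$. We have
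$\xi_j/\xi_{j+1}=z-z_j$. Let $v$ be the valuation at a height one prime of
$R[[z]]$ other than $(\pi)$. The corresponding horizontal curve in $\widehat Y$
maps into some chart $U_l$. Therefore
\[
v(\xi_l)\ge0\ge v(\xi_{l+1}).
\]
If the prime is none of the $(z-z_i)$, then $v(\xi_j)$ is independent of $j$,
and so it is zero. If the prime is $(z-z_i)$, then $v(\xi_j)$ has one value $a$
for $j\le i$ and the value $a-1$ for $j>i$. The inequality forces
$a\in\{0,1\}$. Let $M$ be the set of $i$ for which $a=1$. It has the required
form because $\xi_0$ has finitely many zeros and poles.

The section $S$ meets $N$ at a smooth point, so $\xi_0$ is a unit at $(\pi)$.
We have now found the divisor of $\xi_0$, and \eqref{e:product} follows for
$\alpha=0$. The formula for the other sheets follows from Proposition
\ref{P:form}(2), by the change of variable $z\mapsto\sigma(z)$.
\end{proof}

For $\alpha\ne\beta$, put
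\[
Q_{\alpha\beta}(z)=\prod_{i\in M_\alpha\setminus M_\beta}(z-z_i),\qquad
G_{\alpha\beta}=e_\beta Q_{\beta\alpha}-e_\alpha Q_{\alpha\beta}.
\]
By \eqref{e:product}, for every $j$ we have
\begin{equation}\label{e:ratio}
\frac{\xi_{\beta,j}}{\xi_{\alpha,j}}
=\frac{e_\beta Q_{\beta\alpha}}{e_\alpha Q_{\alpha\beta}}.
\end{equation}
Since $M_\beta=M_\alpha+(\beta-\alpha)n$, each residue class $\nu$ modulo $n$
satisfies
\begin{equation}\label{e:charge}
\sum_{i\equiv\nu}\big(\one_{M_\beta}(i)-\one_{M_\alpha}(i)\big)=\beta-\alpha,
\end{equation}
where $\one$ denotes the characteristic function.

\begin{prop}\label{P:bad}
Suppose that $C$ has a singular point $o$ that specializes to $N$ and is not a
node. Then there is $c\in\fm_R$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $G_{\alpha\beta}(c)=G_{\alpha\beta}'(c)=0$ for some $\alpha<\beta$;
\item[(b)] $G_{\alpha\beta}(c)=G_{\alpha\gamma}(c)=G_{\beta\gamma}(c)=0$ for
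some $\alpha<\beta<\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $o$ and its preimages in $Y_K$ are rational over $K$. Choose
a lift $\tilde o\in U_j(R)$ of $o$, and let $c=z(\tilde o)$. Each preimage of
$o$ gives a section of $\widehat Y$, which exactly one sheet carries to
$\tilde o$. A section of $\widehat Y$ is determined by the value of
$\varphi_\alpha^*z$ on it. So different preimages give different sheets.

The functions $x_j$ and $y_j$, less their values at $\tilde o$, are formal
coordinates on $X_K$ at $o$. The branch belonging to the sheet $\alpha$ is
parametrized near $z=c$ by
\[
z\longmapsto\big(\xi_{\alpha,j}(z),\ \xi_{\alpha,j+1}(z)^{-1}\big).
\]
It is smooth, because $x_jy_j=z-z_j$. Differentiating this relation also shows
that $x_j$ and $y_j$ do not both vanish at $\tilde o$. Compare the nonvanishing
coordinate on the branches belonging to two sheets $\alpha$ and $\beta$. We see
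that the function \eqref{e:ratio} is regular at $c$ with value $1$, and that its
derivative vanishes at $c$ if the branches are tangent. Thus
$G_{\alpha\beta}(c)=0$, and $G'_{\alpha\beta}(c)=0$ in the tangent case. As $o$
is not a node, it has two tangent branches or at least three branches.
\end{proof}

\subsection{Proof of Theorem \ref{T:explicit}}

We may assume that the base ring is $R$; let $v$ be its valuation. The class
$F$ does not extend, since otherwise the pencil and the section would lift and
the generic fiber would be unigonal. As in Proposition \ref{P:dim}, Lemma
\ref{L:multiple} shows that all members of $|L|$ on the geometric generic fiber
are integral. By Lemma \ref{L:limit}, it is enough to consider the singular
points that specialize to one nodal fiber $N$. So $n=1$.

By Lemma \ref{L:curve}, $\tau=z_1-z_0$ is nonzero. Since $\sigma(z)\equiv z$
modulo $\pi$ and $\sigma(z_j)=z_{j+1}$, we have $z_j-z_i\equiv(j-i)\tau$ modulo
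$\pi\tau$. The residue characteristic is zero, so $v(z_j-z_i)=v(\tau)$ for all
$i\ne j$.

Suppose that $G_{\alpha\beta}(c)=0$ with $c\in\fm_R$ and $r=\beta-\alpha>0$.
Let $d=\deg Q_{\alpha\beta}$, so that $\deg Q_{\beta\alpha}=d+r$. The positive
numbers $v(c-z_i)$ cannot all be equal, since the two terms of
$G_{\alpha\beta}(c)$ would then have different valuations. So one of them
exceeds $v(\tau)$, and all the others equal $v(\tau)$. The exceptional index
$i$ must belong to $M_\alpha\setminus M_\beta$, and
\[
v(c-z_i)=(r+1)v(\tau).
\]
Thus $c$ determines $\beta-\alpha$, which excludes case (b) of Proposition
\ref{P:bad}. Now expand $G'_{\alpha\beta}(c)$ by the Leibniz rule. The term in
which $z-z_i$ is differentiated has valuation $(d-1)v(\tau)$, and all other
terms have larger valuation. This excludes case (a). \qed

\section{Collisions of Critical Values}\label{sec:collision}

We now prove Theorem \ref{T:main}. Let $X_0$, $N$, $n$, $A_0$ and $\tau$ be as
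in \S\ref{ss:param}, and suppose that $\CB$ is nonempty.

By Proposition \ref{P:move}, $\CB$ meets $N$. Since $\Spec A_0$ is flat over
$\CK_g^0$, every component of the pullback of $\CB$ dominates $\Spec A_0$. So
there are an injective local homomorphism $A_0\to R$, a rational curve
$C\in|L_K|$, and a singular point of $C$ that specializes to $N$ and is not a
node. The $z_j$ remain distinct in $R$, so Propositions \ref{P:product} and
\ref{P:bad} apply.

\subsection{Descent to a finite cover of the deformation space}

\begin{lem}\label{L:descent}
There is a normal complete local domain $A$, finite over $A_0$, with
$A_0\subset A\subset R$, such that $e_\alpha\in A[[z]]^\times$ for all
$\alpha$, and such that the element $c$ of Proposition \ref{P:bad} lies in
$\fm_A$.
\end{lem}

\begin{proof}
By \eqref{e:dim}, $C$ is defined over a subfield of $K$ that is finite over the
fraction field of $A_0$. Let $A$ be the integral closure of $A_0$ in this
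subfield. It is finite over $A_0$, complete and local.

Consider the closure of the point $[C]$ in the relative linear system
$\BP^g_A$. Each point of its closed fiber is a limit of $C$. By Lemma
\ref{L:limit}, it is one of the finitely many members of $|L_0|$ supported on
$S$ and the singular fibers. So the closure is finite and birational over
$\Spec A$, and hence isomorphic to it. Thus $C$ extends to a relative divisor
over $A$.

Multiplying all the $x_j$ by one unit of $A_0[[z]]$, we may assume that $x_0=1$
along the lift of $S$ through $P_0$. Put $w=x_0-1$. The complete local ring of
$X_A$ at the point $S\cap N$ is $A[[z,w]]$. The divisor has an equation
$\Phi(z,w)$ there, and $\Phi$ is a unit times $z^aw$ modulo $\fm_A$, for some
$a\ge0$.

For $\Lambda=A$ or $R$, let
$B_\Lambda=\varprojlim_i\,(\Lambda/\fm_\Lambda^i)((z))$. Its elements are
two-sided series in $z$ with coefficients in $\Lambda$, so $B_A\subset B_R$.
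The element $\Phi(z,0)$ reduces to zero, and $(\partial\Phi/\partial w)(z,0)$
is a unit of $B_\Lambda$. By Hensel's lemma, $\Phi(z,w)=0$ has exactly one
solution $w\in B_\Lambda$ that reduces to zero. The ring $B_R$ is the
completion of $R[[z]]$ localized at $(\pi)$, and its solution is $\xi_{0,0}-1$.
By uniqueness, $\xi_{0,0}\in B_A$.

Each $z-z_i$ is a unit of $B_A$. So \eqref{e:product} gives
$e_0\in B_A\cap R[[z]]^\times=A[[z]]^\times$. The other $e_\alpha$ are obtained
from $e_0$ by substituting $\sigma^{\pm1}(z)$ and multiplying by units of
$A_0[[z]]$. So they too lie in $A[[z]]^\times$.

By \eqref{e:charge}, $Q_{\alpha\beta}$ and $Q_{\beta\alpha}$ have different
degrees. Hence $G_{\alpha\beta}$ is nonzero modulo $\fm_A$. By Weierstrass
preparation, its root $c$ is integral over $A$. We finish by replacing $A$ with
the normalization of $A[c]$.
\end{proof}

\subsection{Forcing a collision}

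The equations of Proposition \ref{P:bad} now hold in $A$. Put
$\ell_i=c-z_i\in\fm_A$, and for a prime $\fq\subset A$ put
\[
I(\fq)=\{i\in\BZ:\ \ell_i\in\fq\}.
\]
Contraction to the normal ring $A_0$ preserves the heights of primes. So
Proposition \ref{P:param} has the following consequences.
\begin{enumerate}
\item[(I)] If $\tau\notin\fq$, then the elements of $I(\fq)$ are pairwise
incongruent modulo $n$, and there are at most $\operatorname{ht}\fq+1$ of them.
\item[(II)] If $\tau\in\fq$, then $I(\fq)$ meets at most
$\operatorname{ht}\fq$ residue classes modulo $n$.
\end{enumerate}
Reducing an equation $G_{\alpha\beta}(c)=0$ modulo $\fq$ gives one more fact.
\begin{enumerate}
\item[(III)] If $G_{\alpha\beta}(c)=0$, then $I(\fq)$ meets
$M_\alpha\setminus M_\beta$ if and only if it meets
$M_\beta\setminus M_\alpha$.
\end{enumerate}

\begin{prop}\label{P:collide}
Suppose that $G_{\alpha\beta}(c)=0$ with $\alpha<\beta$. Then there are
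$i\in M_\alpha\setminus M_\beta$ and $j\in M_\beta\setminus M_\alpha$ with the
following properties.
\begin{enumerate}
\item $I(\fq)=\{i,j\}$ for some prime $\fq$.
\item For every integer $l$ congruent to neither $i$ nor $j$ modulo $n$, we
have $I(\fq_l)=\{i,j,l\}$ for some prime $\fq_l$.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomials $Q_{\alpha\beta}$ and $Q_{\beta\alpha}$ have no common root, so
neither vanishes at $c$. For each residue class $\nu$ modulo $n$, we may
therefore define a nonzero element of the fraction field of $A$ by
\[
\rho_\nu=\prod_{m\equiv\nu}\ell_m^{\,\one_{M_\beta}(m)-\one_{M_\alpha}(m)}.
\]
The product of all the $\rho_\nu$ is the unit $e_\alpha(c)/e_\beta(c)$.

Let $\fp$ be any height one prime containing $\tau$. By (II), all but at most
one of the $\rho_\nu$ are units at $\fp$. Since their product is a unit, all of
them are units at $\fp$.

Fix one such $\fp$, and choose $m$ with $\ell_m\notin\fp$. Let $\nu$ be the
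class of $m$. By Proposition \ref{P:param}(1) and \eqref{e:charge},
\[
\rho_\nu\equiv\ell_m^{\,\beta-\alpha}\pmod{\fp A_\fp}.
\]
If $\rho_\nu^{-1}$ belonged to $A$, then
$\rho_\nu^{-1}\ell_m^{\,\beta-\alpha}$ would be an element of $\fm_A$ congruent
to $1$ modulo $\fp$. This is absurd. As $A$ is normal, $\rho_\nu^{-1}$ must
have a pole along some height one prime $\fq$. By the previous paragraph,
$\tau\notin\fq$.

Since $\rho_\nu$ vanishes along $\fq$, the set $I(\fq)$ contains some
$j\in M_\beta\setminus M_\alpha$. By (III), it also contains some
$i\in M_\alpha\setminus M_\beta$. By (I), it contains nothing else. This proves
(1).

For (2), let $\fq_l$ be a minimal prime over the proper ideal $\fq+(\ell_l)$.
It has height two, because $A$ is a catenary local domain. The set $I(\fq_l)$
contains the pairwise incongruent integers $i,j,l$. So $\tau\notin\fq_l$ by
(II), and then $I(\fq_l)=\{i,j,l\}$ by (I).
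\end{proof}

\subsection{Completion of the proof of Theorem \ref{T:main}}

In both cases of Proposition \ref{P:bad}, apply Proposition \ref{P:collide} to
the pair $\alpha<\beta$. Since $n\ge3$, there is a residue class $\nu$
containing neither $i$ nor $j$.

In case (a), use \eqref{e:charge} to choose $l\in M_\beta\setminus M_\alpha$ in
the class $\nu$. Modulo $\fq_l$, the element $c$ is a double root of
$Q_{\beta\alpha}$ and a simple root of $Q_{\alpha\beta}$. Hence
$G'_{\alpha\beta}(c)\notin\fq_l$. This contradicts $G'_{\alpha\beta}(c)=0$.

In case (b), apply (III) to $G_{\alpha\gamma}$ and $\fq$. It says that
$i\notin M_\gamma$ if and only if $j\in M_\gamma$. So $M_\gamma$ contains
exactly one of $i$ and $j$. Consequently
\[
M_\gamma\cap\{i,j\}=M_\delta\cap\{i,j\}
\quad\text{for some }\delta\in\{\alpha,\beta\}.
\]
By \eqref{e:charge}, there is $l\in M_\gamma\setminus M_\delta$ in the class
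$\nu$. Then $I(\fq_l)$ meets $M_\gamma\setminus M_\delta$ but not
$M_\delta\setminus M_\gamma$. This contradicts (III) for $G_{\delta\gamma}$.

Therefore $\CB$ is empty. Together with the integrality assertion of
Proposition \ref{P:dim}, this proves Theorem \ref{T:main}. \qed

\section{Curves of Positive Genus}\label{sec:genus}

If $p>0$, a general pair in $\CK_g^0$ is a smooth point of the moduli stack
over the Witt vectors. So it is a specialization of the generic pair in
characteristic zero. The latter carries $N_{g,0}>0$ rational curves in $|L|$
\cite{B-L, C3}. Hence $V_0$ is nonempty in every characteristic.

\subsection{Lowering the genus}\label{ss:drop}

The next statement and the idea of its proof are those of
\cite[Theorem 1.1]{C4}. We include the argument to show that it needs no
assumption on $p$.

\begin{prop}\label{P:drop}
Let $(X,L)$ be the generic pair and let $1\le h\le g$. Let $V$ be the closure
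of a component of $V_h\setminus V_{h-1}$. Then $V$ contains a component of
$V_{h-1}\setminus V_{h-2}$, where $V_{-1}=\emptyset$.
\end{prop}

\begin{proof}
By \eqref{e:dim}, $\dim V=h$, and it suffices to show that
$\dim(V\cap V_{h-1})\ge h-1$. If $h=g$, then $V=|L|$. The assertion follows in
that case because preserving one node of a nodal rational curve imposes one
condition. So let $h<g$, and suppose that the inequality fails. Then no member
of $V\cap V_{h-1}$ passes through $h-1$ general points.

Specialize over $R$ to a pair in $\CW$ with nonconstant $j$-invariant. We may
assume that the residue field is uncountable. Choose the $h-1$ general points
so that they specialize to points off $S$ on distinct smooth fibers
$F_1,\dots,F_{h-1}$. This is possible because the points with a given
specialization are Zariski dense. We obtain a complete irreducible curve
$T\subset V$ whose members pass through these points and all have geometric
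genus $h$. They cover the generic fiber, so their limits cover $X_0$.

If $h=1$, the $j$-invariant of the normalizations has no pole on $T$, so it is
constant. Every smooth fiber of $X_0$ is then isogenous to the reduction of one
fixed elliptic curve. This is impossible.

Let $h\ge2$. Then $g\ge3$, so $L$ is relatively ample. By properness of the
stack of stable maps, there is a regular projective model $\CT$ over $R$ of a
finite cover of $T$ on which the normalizations extend to a family of stable
maps. Let $D$ be the pullback to $\CT$ of the divisor in
$\overline{\mathcal M}_h$ of curves with a nonseparating node. It is supported
on $\CT_0$.

Along some component $\Gamma$ of $\CT_0$, the image curve contains a moving
fiber. At a general point of $\Gamma$, the domain has $h$ components of genus
one, dominating $F_1,\dots,F_{h-1}$ and the moving fiber. So
$\Gamma\not\subset D$. Let $b\in\Gamma$ be a point where the moving fiber
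becomes a fiber $N$ with $j=\infty$. The elliptic component isogenous to it
degenerates too. So at $b$ the domain contains a cycle lying over $N$, and
$b\in D$.

Let $E$ be the connected component of $D$ through $b$. At a point of $E$, the
domain has at most $h-1$ components of positive genus. So $F_1,\dots,F_{h-1}$
are the only smooth fibers in the image, and the image is constant along $E$.
Each domain consists of a copy of $S$ and of curves over the fibers, each
attached at one point. The arithmetic genus over a given fiber cannot decrease
under specialization, and these genera add up to $h$. So they are constant
along $E$, and equal to one over each of $F_1,\dots,F_{h-1},N$.

The stable model of the domain is therefore obtained from $S$ by attaching, at
fixed points, a nodal cubic and elliptic curves isogenous to the $F_i$. It is
constant along $E$. Hence $D$ has degree zero on every component of $E$. But
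$E$ does not contain all of the connected fiber $\CT_0$, so the intersection
form on its components is negative definite. This is a contradiction.
\end{proof}

By induction, the closure of every component of $V_h\setminus V_{h-1}$ contains
a rational curve. That curve is nodal by Theorem \ref{T:main}, and nodality is
an open condition. So the general member of every component is nodal. With
\eqref{e:dim}, this proves the first assertion of Theorem \ref{T:genus}.

Let $C\in|L|$ be nodal of geometric genus $h$, with normalization
$\widetilde C$. Near $[C]$, the locus where all nodes persist is cut out by the
$g-h$ smoothing parameters of the nodes. Its tangent space is the adjoint
series $H^0(\omega_{\widetilde C})$, which has dimension $h$. So these
parameters are independent, and the nodes can be smoothed one at a time. It
follows that the curves of geometric genus exactly $h$ are dense in $V_h$. This
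is the point postponed in Proposition \ref{P:dim}.

\subsection{Completion of the proof of Theorem \ref{T:genus}}

It remains to count the curves through $h$ general points. In characteristic
zero their number is $N_{g,h}$ by \cite{B-L, C3, C4}. Let $p>0$ and let $(X,L)$
be general.

Over each component of $V_h$, the variety of curves with $h$ marked points is
irreducible of dimension $2h$. At its general point, the curve $C$ is nodal and
the marked points impose independent conditions on $H^0(\omega_{\widetilde C})$.
So only finitely many members of $V_h$ pass through $h$ general points of $X$,
and all of them have these two properties. Each is therefore a reduced isolated
solution of $g$ local equations on $|L|=\BP^g$, namely $g-h$ for the nodes and
$h$ for the points.

Lift the pair and the points to a ring $R$ of mixed characteristic, so that the
generic fiber is general in characteristic zero. Each of its $N_{g,h}$ curves
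specializes to one of the solutions above. A lift of such a solution has
geometric genus $h$ exactly when all its nodes persist. The $g$ equations
extend over $R$, and by Hensel's lemma each solution has exactly one lift
satisfying them. So specialization is a bijection, and the number of curves is
$N_{g,h}$. \qed

\end{document}
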